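# Coassociative magmatic bialgebras in arbitrary varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtkamp, Loday and Ronco proved a structure theorem for connected coassociative magmatic bialgebras and showed that their primitive operad is free. Over any field, and for any finite number of products, we determine all varieties defined by multilinear identities for which the structure theorem holds. We give a presentation of the primitive operad of each. For one product, we prove that the primitive operad is free only for magmatic and associative algebras. The classification also shows that the good triple announced for pre-Lie algebras does not exist, and that Loday's principle for quotients of good triples is false as stated.

## 1. Introduction

### Setting

Fix a field $K$ and an integer $N\ge1$. An *algebra* is a vector space with bilinear products $\cdot_1,\dots,\cdot_N$. We write $\cdot$ for $\cdot_1$ and put $(a,b,c)=(a\cdot b)\cdot c-a\cdot(b\cdot c)$. We work without units, that is, with the augmentation ideals of [HLR].

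A *bialgebra* is an algebra $H$ with a coassociative coproduct $\delta a=a_{(1)}\otimes a_{(2)}$ satisfying, for all $s$,

$$\delta(a\cdot_s b)=a\otimes b+a_{(1)}\otimes(a_{(2)}\cdot_s b)+(a\cdot_s b_{(1)})\otimes b_{(2)}.\tag{1}$$

It is *connected* if every element is killed by an iterate of $\delta$. Put $\operatorname{Prim}H=\ker\delta$.

Let $\mathrm{Mag}_N$ be the operad of all algebras. The free algebra $\mathrm{Mag}_N(V)$ is a connected bialgebra. On a monomial with $n$ letters,

$$\delta t=\sum_{i=1}^{n-1}t_{\le i}\otimes t_{>i},\tag{2}$$

where each factor is obtained by erasing the other letters. The primitive elements form a suboperad $\operatorname{Prim}\mathrm{Mag}_N$.

A *variety* is a quotient operad $P=\mathrm{Mag}_N/J$ with $J(1)=0$. In characteristic zero this covers every nontrivial variety in the usual sense. Let $Q_P$ be the image of $\operatorname{Prim}\mathrm{Mag}_N$ in $P$. Let $U$ be the left adjoint of restriction from $P$-algebras to $Q_P$-algebras.

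We call $P$ *admissible* if $\delta$ descends to every free algebra $P(V)$. This is Loday's hypothesis (H1), which is required to form a triple of operads $(As,P,\operatorname{Prim}P)$.

### Known results

For $P=\mathrm{Mag}_1$, the main theorem of [HLR] says that three properties of a bialgebra $H$ are equivalent: being connected, being isomorphic to $U(\operatorname{Prim}H)$, and being a cofree connected coalgebra. It also identifies the primitive operad as the free operad $MagFine$, with $n-2$ generators in arity $n$.

Leroux [Le1] extended the structure theorem to $\mathrm{Mag}_N$. Artenstein, González and Ronco [AGR] described its primitive elements using the Tamari order. Individual quadratic varieties have also been treated:

- associative and 2-associative algebras [LR2];
- duplicial algebras [L];
- L-algebras, triplicial algebras and Hoch-algebras [Le1, Le2];
- compatible associative algebras and matching dialgebras [M].

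Loday's general theorem [L] gives a structure theorem once (H1) and a splitting hypothesis are known. It does not say when (H1) holds, and it gives no presentation of the primitive operad.

It is asserted in [L, Introduction and Prop. 3.1.1] that any quotient of a good triple by primitive operations is good. In [HLR, §3.6] and [L, §4.2] this is applied to pre-Lie algebras, and a presentation of the resulting primitive operad is requested. We show in §6 that the assertion fails in this very case.

### New results

Fix variables $x,z$ and a countably infinite set $Y$ of other variables, called *parameters*. For polynomials $f(x,z)$ and $g(x,z)$, which may involve parameters, put

$$[f,y,g](x,z)=g(f(x,y),z)-f(x,g(y,z)).$$

*Brackets* are defined recursively. Each $x\cdot_s z$ is a bracket, and $[f,y,g]$ is a bracket whenever $f,g$ are brackets and $y\in Y$. Let $S$ be their span. Define $\varepsilon:S\to K$ by $\varepsilon(x\cdot_s z)=1$ and $\varepsilon=0$ in degrees at least $3$. A *bracket identity* is a multilinear element of $\ker\varepsilon$.

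Write $\bar T(B)=\bigoplus_{n\ge1}B^{\otimes n}$, with the deconcatenation coproduct. If $B$ maps linearly to an algebra, the *comb map* is

$$\omega(b_1b_2\cdots b_n)=b_1\cdot(b_2\cdot(\cdots b_n)).$$

**Theorem A (classification).** *For a variety $P=\mathrm{Mag}_N/J$, the following are equivalent.*

1. *$P$ is admissible.*
2. *The comb map $\bar T(Q_P(V))\to P(V)$ is bijective for every $V$.*
3. *$J$ is generated by bracket identities.*

Let $\mathcal F$ be the free operad on operations

$$m_s(b_1\cdots b_p\mid b_{p+1}\cdots b_{p+q}),\qquad p,q\ge1,\quad 1\le s\le N,\quad (s,p)\ne(1,1),$$

with no symmetries. Set $m_1(b\mid v)=0$ when $b$ is a single letter. For an $\mathcal F$-algebra $B$, define products on $\bar T(B)$ by

$$u\cdot_s v=uv+\sum u'\,m_s(u''\mid v')\,v''.\tag{3}$$

The sum is over factorizations of words $u=u'u''$ and $v=v'v''$ with $u'',v'$ nonempty. Let $\pi:\bar T(B)\to B$ be the projection.

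**Theorem B (structure and presentation).** *Let $J$ be generated by a set $R$ of bracket identities. Then $Q_P(V)=\operatorname{Prim}P(V)$, and $Q_P$ is the quotient of $\mathcal F$ by the relations*

$$\pi\,r(u_1,\dots,u_n)=0.\tag{4}$$

*Here $r\in R$ is evaluated using (3), on nonempty words $u_i$ whose letters are distinct variables.*

*The functors $\operatorname{Prim}$ and $U$ are inverse equivalences between connected $P$-bialgebras and $Q_P$-algebras, and $U(B)=\bar T(B)$ with the products (3). For a $P$-bialgebra $H$, the following are equivalent: $H$ is connected; $H\cong U(\operatorname{Prim}H)$; $H$ is a cofree connected coalgebra.*

For $R=\varnothing$, the primitive operad is free on $N(n-1)-1$ generators in each arity $n\ge2$. The case $N=1$, $R=\varnothing$ is the theorem of [HLR], with a different choice of generators. The main new content of Theorem B is the presentation (4).

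**Theorem C (freeness).** *Let $N=1$ and let $P$ be admissible. Then $Q_P$ is a free operad if and only if $P=\mathrm{Mag}_1$ or $P=As$.*

There are many admissible varieties with one product: the poset of all varieties embeds in the poset of admissible ones (§6). The restriction $N=1$ in Theorem C is necessary, since the primitive operad of duplicial algebras is free [L].

## 2. Connected bialgebras

Induction using (1) gives the following fact.

$(*)$ If $H$ is a bialgebra, the algebra map $\mathrm{Mag}_N(V)\to H$ extending a linear map $V\to\operatorname{Prim}H$ is a bialgebra map.

The first lemma is from [LR2, HLR].

**Lemma 1.** *If $H$ is connected and $B=\operatorname{Prim}H$, then $\omega:\bar T(B)\to H$ is a coalgebra isomorphism.*

*Proof.* For $b\in B$ we have $\delta(b\cdot h)=b\otimes h+(b\cdot h_{(1)})\otimes h_{(2)}$. By induction, $\omega$ is a coalgebra map.

Let $\delta^{(n)}$ be the iterate of $\delta$ with values in $H^{\otimes n}$. Then $\delta^{(n)}\omega$ is the identity on $B^{\otimes n}$ and kills shorter words. Thus $\omega$ is injective.

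If $\delta^{(n+1)}h=0$, coassociativity gives $\delta^{(n)}h\in B^{\otimes n}$. The element $h-\omega\delta^{(n)}h$ is then killed by $\delta^{(n)}$. Surjectivity follows by induction. ∎

**Proposition 2.** *The functor $B\mapsto\bar T(B)$, with the products (3), is an equivalence from $\mathcal F$-algebras to connected bialgebras. It identifies $\mathcal F$ with $\operatorname{Prim}\mathrm{Mag}_N$.*

*Proof.* Formula (3) satisfies (1) for any choice of the maps $m_s$. Indeed, the cut of $uv$ between $u$ and $v$ gives $u\otimes v$. The cuts to the left of that position, or to the left of the letter $m_s(u''\mid v')$, give $u_{(1)}\otimes(u_{(2)}\cdot_s v)$. The remaining cuts give the last term of (1).

An element $w\in\bar T(B)$ is determined by $\delta w$ and $\pi w$. By induction on the lengths of $u$ and $v$, every product satisfying (1) therefore has the form (3), with $m_s(u\mid v)=\pi(u\cdot_s v)$.

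Identify a connected bialgebra with $\bar T(B)$ by Lemma 1. Then $b\cdot v=bv$ for each letter $b$, so $m_1(b\mid v)=0$. Conversely, this condition makes the comb map of (3) the identity. Bialgebra maps commute with comb maps, so they have the form $\bar T(\varphi)$. Such a map preserves the products exactly when $\varphi$ preserves the $m_s$. This proves the equivalence.

By $(*)$, $\operatorname{Prim}\mathrm{Mag}_N(V)$ is the free $\mathcal F$-algebra on $V$. By naturality, each generator of $\mathcal F$ acts on primitive elements through a fixed multilinear element of $\mathrm{Mag}_N$. The resulting operad map $\mathcal F\to\mathrm{Mag}_N$ is thus an isomorphism onto $\operatorname{Prim}\mathrm{Mag}_N$. ∎

## 3. The classification

We prove that conditions 1 and 3 of Theorem A are equivalent.

Let $F$ be the free algebra on $Y\cup\{x,z\}$. We also write $J\subset F$ for the ideal of identities of $P$. It is multigraded and stable under substitutions and derivations. Let $G\subset F$ be spanned by the monomials whose first letter is $x$, whose last letter is $z$, and whose other letters lie in $Y$.

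**Lemma 3.** *Let $f\in S$, and give its parameters arbitrary values in a bialgebra. Then*

$$\delta f(a,b)=\varepsilon(f)\,a\otimes b+a_{(1)}\otimes f(a_{(2)},b)+f(a,b_{(1)})\otimes b_{(2)}.$$

*Proof.* For $x\cdot_s z$ this is (1). Suppose it holds for $f$ and $g$. Both $\delta g(f(a,y),b)$ and $\delta f(a,g(y,b))$ contain

$$\varepsilon(f)\,a\otimes g(y,b)+\varepsilon(g)\,f(a,y)\otimes b+f(a,y_{(1)})\otimes g(y_{(2)},b).$$

These terms cancel in the difference. What remains is

$$a_{(1)}\otimes[f,y,g](a_{(2)},b)+[f,y,g](a,b_{(1)})\otimes b_{(2)}.\qquad∎$$

**Proof of 3 ⇒ 1.** By Lemma 3, the values of a set of bracket identities in $\mathrm{Mag}_N(V)$ span a coideal. By (1), the ideal generated by a coideal is a coideal. ∎

In the rest of this section all polynomials are multilinear. For $f,g\in G$ put

$$f\prec_y g=f(x,g(y,z)),\qquad f\succ_y g=g(f(x,y),z).$$

Expanding the definitions gives

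$$(f\prec_y g)\prec_w h=f\prec_y(g\prec_w h),\qquad (f\succ_y g)\prec_w h=f\succ_y(g\prec_w h).\tag{5}$$

A *chain* is an element $f_0\prec_{y_1}f_1\prec_{y_2}\cdots\prec_{y_l}f_l$, where $l\ge0$ and the $f_i$ are brackets. We call $y_1,\dots,y_l$ its *links*.

The operations $\prec,\succ$ are labelled versions of Loday's duplicial products. The second part of the next lemma corresponds to his decomposition $Dup=As\circ Mag$ [L].

**Lemma 4.** *If $f,g\in S$ and $a$ is a polynomial in the parameters, then $[f,a,g]\in S$. The chains span the multilinear part of $G$.*

*Proof.* Direct expansion gives the following extension of the Teichmüller identity:

$$[f,h(a,b),g]=[f,a,[h,b,g]]-[[f,a,h],b,g].$$

Taking $h=x\cdot_s z$ proves the first assertion, by induction on the degree of the middle argument.

Let $C$ be the span of the chains. By (5), it is closed under $\prec$. To show closure under $\succ$, it suffices by (5) to treat $f\succ_y g$ with $f$ a chain and $g$ a bracket.

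If $f$ is a bracket, then $f\succ_y g=f\prec_y g+[f,y,g]\in C$. Otherwise write $f=f_0\prec_w f'$ with $f_0$ a bracket. Then

$$f\succ_y g=[f_0,f'(w,y),g]+f_0\prec_w(f'\succ_y g).$$

This lies in $C$ by the first assertion and induction on the length of the chain.

Finally, a monomial of $G$ other than $x\cdot_s z$ has the form $f\succ_y(x\cdot_s t)$ or $(x\cdot_s z)\prec_y g$, where both factors are shorter monomials of $G$. So it lies in $C$ by induction. ∎

**Lemma 5.** *Suppose that $P$ is admissible and $r\in J$ is multilinear. The part of $r$ consisting of monomials with prescribed first and last letters belongs to $J$.*

*Proof.* Let $u$ be a new variable and let $u^*:F\to K$ extract its coefficient. Since $u^*(J)=0$ and $J$ is a coideal, $(u^*\otimes\mathrm{id})\delta$ preserves $J$. By (2), this operator sends $r|_{a\mapsto u\cdot a}$ to the part of $r$ with first letter $a$. The argument for the last letter is symmetric. ∎

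**Proof of 1 ⇒ 3.** If a parameter $y$ is the $i$th letter of a monomial $t\in G$, put

$$\Delta_y t=t_{\le i}|_{y\mapsto z}\otimes t_{\ge i}|_{y\mapsto x}\in G\otimes G.$$

This is the cut along a leaf used in the Hopf algebra of planar binary trees [LR1]. Up to renaming variables, $\Delta_y t$ is the component of $\delta(t|_{y\mapsto y'\cdot y''})$ that separates $y'$ from $y''$. This has two consequences.

First, Lemma 3 shows that $\Delta_y$ kills brackets. Second, admissibility and Lemma 5 show that

$$\Delta_y r\in(J\cap G)\otimes G+G\otimes(J\cap G)\qquad(r\in J\cap G).\tag{6}$$

The definition also gives $\Delta_y(f\prec_y g)=f\otimes g$. If $y$ occurs in $f$ and $\Delta_yf=\sum f'\otimes f''$, then

$$\Delta_y(f\prec_w g)=\sum f'\otimes(f''\prec_w g).$$

If $y$ occurs in $g$ and $\Delta_yg=\sum g'\otimes g''$, the result is $\sum(f\prec_w g')\otimes g''$.

Put $E_y={\prec_y}\circ\Delta_y$. These formulas show that $E_y$ fixes a chain if $y$ is one of its links, and kills it otherwise.

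Now let $r\in J\cap G$ have degree $n$, and set

$$r_0=\prod_y(1-E_y)\,r,$$

where $y$ runs over the parameters of $r$. The product kills every chain having a link, so $r_0\in S$ by Lemma 4. By (6), $r_0\in J$, and $r-r_0$ is a consequence of identities in $J$ of degree less than $n$.

Finally, $\delta r_0=\varepsilon(r_0)\,x\otimes z$, so $J(1)=0$ forces $\varepsilon(r_0)=0$. Lemma 5 and induction on $n$ now show that bracket identities generate $J$. ∎

The argument with the operators $E_y$ also gives a test: *a multilinear $r\in G$ lies in $S$ if and only if $\Delta_y r=0$ for each of its parameters $y$.*

**Corollary 6.** *Let $N=1$ and let $P$ be admissible. Every element of $J$ is an identity of associative algebras. If $J$ contains a nonzero identity of degree at most $3$, then $P=As$.*

*Proof.* There is no nonzero bracket identity of degree $2$. The only bracket of degree $3$ is the associator. By induction, all brackets of degree at least $3$ vanish in associative algebras. ∎

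## 4. The primitive operad

**Proof of Theorem B.** Let $Q'$ be the quotient of $\mathcal F$ by (4). We claim that an $\mathcal F$-algebra $B$ is a $Q'$-algebra exactly when $\bar T(B)$ is a $P$-algebra.

If $\bar T(B)$ is a $P$-algebra, (4) certainly holds. Conversely, assume (4). Take $r\in R$ and assign words to its parameters. For words $u,v$, Lemma 3 gives

$$\delta r(u,v)=u_{(1)}\otimes r(u_{(2)},v)+r(u,v_{(1)})\otimes v_{(2)}.$$

By induction on the total length of $u$ and $v$, the right side vanishes. Thus $r(u,v)=\pi r(u,v)=0$, which proves the claim.

Proposition 2 now restricts to an equivalence between $Q'$-algebras and connected $P$-bialgebras. Since $P$ is admissible, $P(V)$ is such a bialgebra. By $(*)$, its primitive part is the free $Q'$-algebra on $V$. Hence $Q'\to P$ is injective, $Q'=Q_P$, and

$$P(V)=\bar T(Q_P(V)).\tag{7}$$

Let $B$ be a $Q_P$-algebra and let $\mathcal K$ be the kernel of its structure map $Q_P(B)\to B$. By the universal property, $U(B)$ is the quotient of $P(B)$ by the ideal generated by $\mathcal K$.

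The surjective algebra map $P(B)=\bar T(Q_P(B))\to\bar T(B)$ kills $\mathcal K$. Its kernel is spanned by words with a letter in $\mathcal K$. Words are comb products, so these words lie in the ideal generated by $\mathcal K$. Thus $U(B)=\bar T(B)$.

For any $P$-bialgebra $H$, the space $\operatorname{Prim}H$ is a $Q_P$-algebra by $(*)$. If $H$ is connected, we have shown that $H\cong U(\operatorname{Prim}H)$. The latter is a cofree connected coalgebra, and in particular is connected. This proves the three-way equivalence. ∎

**End of the proof of Theorem A.** Equation (7) gives 3 ⇒ 2. For any variety $P$, the quotient map factors as

$$\mathrm{Mag}_N(V)=\bar T(\mathcal F(V))\longrightarrow\bar T(Q_P(V))\xrightarrow{\ \omega\ }P(V).$$

The first arrow is a surjective coalgebra map. If $\omega$ is bijective, then $\delta$ descends to $P(V)$. This gives 2 ⇒ 1. ∎

## 5. Proof of Theorem C

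For $P=\mathrm{Mag}_1$, the operad $Q_P=\mathcal F$ is free. For $P=As$, it is the trivial operad, which is free on no generators.

**Throughout this section, $N=1$, $P\ne As$ is admissible, and $Q=Q_P$ is free.** We must prove that $J=0$.

We encode the linear parts of the relations of $Q$ in a bimodule $L$ of noncommutative one-forms. Freeness allows us to cancel factors in $L$. If $L\neq0$, repeated cancellation will produce the associative law.

### 5.1. What freeness implies

Let $W$ be the symmetric module of generators of $\mathcal F$, and write $m=m_1$. Grade $\mathcal F$ and $\bar T(\mathcal F(V))$ by *weight*, the number of occurrences of $m$.

By (7), the ideal $I=\ker(\mathcal F\to Q)$ equals $\pi(J)$. Let $I_1\subset W$ consist of the weight-one parts of elements of $I$, and put $\overline W=W/I_1$.

Let $Q^{\ge d}$ be the image in $Q$ of the elements of weight at least $d$. Then $\overline W=Q^{\ge1}/Q^{\ge2}$ is the module of indecomposables. Since $Q$ is free, its module of free generators is isomorphic to $\overline W$. Moreover, for each finite set $Z$ of variables, composition gives an isomorphism

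$$\bigoplus_{A\subset Z}\overline W[(Z\setminus A)\cup\{*\}]\otimes\overline W[A]\ \xrightarrow{\ \sim\ }\ (Q^{\ge2}/Q^{\ge3})[Z].\tag{8}$$

Here square brackets specify the set of inputs, and the second operation is inserted at $*$.

Consequently, *if an element of $I$ has zero weight-one part, its weight-two part has zero image in the left side of (8).*

### 5.2. The bimodule $L$

Let $T=K\langle Y\rangle$ be the free unital associative algebra, and let $T_+$ be the span of its nonempty words. Give $T\otimes T$ the bimodule structure $a(p\otimes q)b=ap\otimes qb$. Put

$$\Omega=\ker(T\otimes T\xrightarrow{\text{mult}}T),\qquad da=1\otimes a-a\otimes1.$$

Then $d(ab)=da\,b+a\,db$.

Write $|t|$ for the word underlying a monomial $t$. For a monomial $t=t'\cdot t''\in G$ with $|t'|=xp$ and $|t''|=qz$, put $\bar t=p\otimes q$. Extend linearly and define

$$L=\{\bar r:r\in J\cap G\}.$$

By Corollary 6, $L\subset\Omega$. The substitutions $x\mapsto x\cdot y$ and $z\mapsto y\cdot z$ show that $L$ is a sub-bimodule. It is multigraded. It is also stable under the endomorphisms and derivations of $T$ that send $Y$ into $T_+$, since these lift to $F$.

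For $r\in G$ with $\bar r=\sum p\otimes q$, the weight-one part of $\pi r$ is $\sum m(xp\mid qz)$. This expression determines $\bar r$ modulo $1\otimes T$, and $\Omega\cap(1\otimes T)=0$. Together with Lemma 5, this shows that for multilinear $\xi=\sum p\otimes q\in\Omega$,

$$\xi\in L\iff\sum m(xp\mid qz)\in I_1.\tag{9}$$

Lemma 5 also shows that if $I_1\ne0$, then $L$ contains a nonzero multilinear element.

### 5.3. Cancellation

**Lemma 7.** *Let $0\ne f\in T$, $b\in Y$ and $\xi\in\Omega$ be multilinear in pairwise disjoint sets of variables. If $fb\xi\in L$ or $\xi bf\in L$, then $\xi\in L$.*

*Proof.* The opposite variety is admissible and has an isomorphic primitive operad. Its bimodule is the mirror image of $L$. So it suffices to treat $fb\xi\in L$.

Choose a multilinear $r\in J\cap G$ with $\bar r=fb\xi$. Let $y_1,\dots,y_k$ be the variables of $f$, and let $c$ be a new parameter. Set

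$$r'=r|_{x\mapsto x\cdot c}-\sum_{i=1}^k r|_{y_i\mapsto c\cdot y_i-y_i\cdot c}-r|_{b\mapsto c\cdot b}.$$

Then $r'\in J\cap G$, and

$$\overline{r'}=cfb\xi-(cf-fc)b\xi-fcb\xi=0.$$

Thus $\pi r'\in I$ has zero weight-one part.

Fix a parameter $y$ of $r$, and consider the summand $A=\{x,c,y\}$ in (8). Corollary 6 gives $J(3)=0$, so $\overline W[A]=W[A]$. We may therefore extract, from the weight-two part of $\pi r'$, the coefficient of the inner operation $m(xc\mid y)$. By §5.1, this coefficient lies in $I_1$. We now compute it.

By (3), the weight-one part of a monomial, regarded as an element of $\bar T(\mathcal F(V))$, is a sum over the following choices: a submonomial $t_1\cdot t_2$, a nonempty suffix $u$ of $|t_1|$, and a nonempty prefix $v$ of $|t_2|$. Each choice contributes the underlying word with $uv$ replaced by the letter $m(u\mid v)$.

Let $t=t'\cdot t''\in G$ be a multilinear monomial, so that $\pi t=m(t'\mid t'')$. Recall that $x$ is its first letter. The inner operation $m(xc\mid y)$ therefore occurs in weight two exactly when $x\cdot c$ is a submonomial of $t$ and $|t'|=xcyp$ for some word $p$. Its coefficient is then $m(*p\mid qz)$, where $|t''|=qz$.

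Only the first term in the definition of $r'$ has monomials containing $x\cdot c$. Let $\partial_y:T\to T$ delete an initial letter $y$ and kill all other words. The required coefficient is

$$\sum m(*p\mid qz),\qquad\text{where}\quad\sum p\otimes q=(\partial_y\otimes\mathrm{id})(fb\xi)=\partial_y(fb)\,\xi.$$

By (9), $\partial_y(fb)\,\xi\in L$.

If $f$ is a scalar, take $y=b$ to obtain $\xi\in L$. Otherwise choose $y$ with $\partial_yf\ne0$. Then $(\partial_yf)b\xi\in L$, and induction on $\deg f$ finishes the proof. ∎

The next lemma allows the left factors and the forms to share variables. It uses Capelli polynomials, a standard device in the theory of polynomial identities.

**Lemma 8.** *Suppose that $\sum_{i=1}^n p_i\,b\,\xi_i\in L$ is multilinear, where $b\in Y$, the $p_i$ are distinct words, and $\xi_i\in\Omega$. Then every $\xi_i$ belongs to $L$.*

*Proof.* It suffices to treat $\xi_1$. Choose new variables $e_1,\dots,e_n$ and put

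$$h(w_1,\dots,w_n)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}e_1\cdots w_{\sigma(n)}e_n.$$

The polynomial $f=h(p_1,\dots,p_n)$ is multihomogeneous. It is nonzero because its $n!$ words are distinct.

Write $h(w,p_2,\dots,p_n)=\sum_j u_jwv_j$, with $v_j\in T_+$. Since $h$ is alternating, for every $t\in T$ we have

$$ft\xi_1=\sum_i h(p_i,p_2,\dots,p_n)\,t\,\xi_i=\sum_j u_j\sum_i p_i(v_jt)\xi_i.$$

Each inner sum on the right lies in $L$, by the substitution $b\mapsto v_jt$. Thus $fT\xi_1\subset L$.

We next separate the variables of $\xi_1$ from those of $f$. Suppose that $gT\xi\subset L$, with $\xi$ multilinear. Let $D$ be the derivation that sends one variable of $\xi$ to a new variable and sends all other variables to zero. For $t\in T$,

$$g\,D(gt\xi)=g(Dg)t\xi+g^2(Dt)\xi+g^2t\,D\xi.$$

The left side and the first two terms on the right lie in $L$. Hence $g^2T\,D\xi\subset L$.

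Apply this once to each of the $k$ variables of $\xi_1$. We obtain $f^{2^k}T\xi'\subset L$, where $\xi'$ is a copy of $\xi_1$ in new variables. In particular, $f^{2^k}b\xi'\in L$.

Now fully linearize in the variables of $f$. The full linearization of $f^{2^k}$ is nonzero in every characteristic, since distinct words linearize to sums over disjoint sets of words. Lemma 7 gives $\xi'\in L$, and hence $\xi_1\in L$. ∎

### 5.4. Conclusion

For $\rho=\sum p\otimes q$ and $\eta\in T\otimes T$, put $\rho\langle\eta\rangle=\sum p\eta q$. This is an associative product on $T\otimes T$. Consequently

$$\mathcal D=\{\eta:\rho\langle\eta\rangle\in L\text{ for all }\rho\in L\}$$

is a subalgebra for this product.

For $c\in T_+$, let the derivation $\operatorname{ad}_c:p\mapsto cp-pc$ act on $T\otimes T$ by the Leibniz rule. Then

$$\rho\langle dc\rangle=\operatorname{ad}_c(\rho)-c\rho+\rho c,$$

so $dc\in\mathcal D$. Since $dc\langle\eta\rangle=\eta c-c\eta$, for variables $a,b$ we also have

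$$\theta(a,b):=a\,db+b\,da=d(ab)-db\langle da\rangle\in\mathcal D.$$

Hence $\mathcal D$ contains the three elements

$$\begin{aligned}
dc\langle\theta(a,b)\rangle&=a\,db\,c+b\,da\,c-ca\,db-cb\,da,\\
da\langle\theta(b,c)\rangle&=b\,dc\,a+c\,db\,a-ab\,dc-ac\,db,\\
\theta(a,c)\langle db\rangle&=a\,db\,c-ac\,db+c\,db\,a-ca\,db.
\end{aligned}$$

Adding the first two and subtracting the third gives

$$\eta_0=b\,(da\,c+dc\,a)-cb\,da-ab\,dc\in\mathcal D.$$

Suppose that $I_1\ne0$. Choose a nonzero multilinear element $\rho=\sum_p p\otimes q_p$ of $L$, where $p$ runs over distinct words. With $a,b,c$ new variables,

$$\rho\langle\eta_0\rangle=\sum_p\Bigl(p\,b\,(da\,c+dc\,a)q_p-pc\,b\,da\,q_p-pa\,b\,dc\,q_p\Bigr)\in L.$$

The words $p$, $pc$, $pa$ occurring here are all distinct. By Lemma 8, $da\,q_p\in L$ for every $p$.

Choose $q=q_p\ne0$. Substitution and left multiplication give

$$da\,b\,q=d(ab)\,q-a\,db\,q\in L.$$

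By Lemma 7, $da\in L$. This says that $x\cdot(a\cdot z)-(x\cdot a)\cdot z\in J$. By Corollary 6 we get $P=As$, a contradiction.

Therefore $I_1=0$ and $\overline W=W$. The free operads $Q$ and $\mathcal F$ then have the same finite dimension in each arity, so $I=0$. By (7), $J=0$. ∎

## 6. Consequences and examples

### Pre-Lie algebras

By Corollary 6, pre-Lie, alternative, flexible and Lie-admissible algebras do not form admissible varieties. Yet each of these varieties is defined by linear combinations of associators, which are primitive operations. Each is therefore a counterexample to the quotient principle of [L].

For pre-Lie algebras the failure can be checked directly. If $a,b,u,v$ are primitive, Lemma 3 gives

$$\delta\bigl((a,b,u\cdot v)-(a,u\cdot v,b)\bigr)=(a,b,u)\otimes v.$$

In the free pre-Lie algebra on $a,b,u,v$, the argument of $\delta$ is zero, but the right side is not. So the triple announced in [HLR, §3.6] does not exist. The next result describes what happens instead.

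**Proposition 9.** *Every connected bialgebra with one product satisfying $(a,b,c)=(a,c,b)$ is associative.*

*Proof.* Identify the bialgebra with $\bar T(B)$. Applying Lemma 3 to the identity gives

$$(a,b,c_{(1)})\otimes c_{(2)}=(a,c,b_{(1)})\otimes b_{(2)}=(a,b_{(1)},c)\otimes b_{(2)}.$$

We prove that $(a,b,w)=0$ for all words $a,b,w$, by induction on the length of $b$. The right side above vanishes by the induction hypothesis, or trivially if $b$ is a letter. Take $c=wv$ with $0\ne v\in B$, and apply $\mathrm{id}\otimes\pi$. This gives $(a,b,w)\otimes v=0$. ∎

### Quadratic varieties

By Theorem A, admissible varieties defined in degree $3$ correspond bijectively to subspaces of the $N^2$-dimensional space spanned by

$$(x\cdot_s y)\cdot_t z-x\cdot_s(y\cdot_t z).$$

All the quadratic varieties listed in §1 have this form. Their structure theorems are thus special cases of Theorem B, and are unaffected by the failure of the quotient principle.

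### An admissible variety for every variety

Let $N=1$. For any operadic ideal $J$ with $J(1)=0$, let $\widehat J$ be generated by the identities $(x,f,z)$, where $f\in J$ is multilinear in the parameters. By Lemma 4 and Theorem A, $\widehat J$ defines an admissible variety.

**Proposition 10.** *For multilinear $f$ in the parameters, $(x,f,z)\in\widehat J$ if and only if $f\in J$. Hence $J\mapsto\widehat J$ is an embedding of posets.*

*Proof.* Let $A$ be a free algebra of infinite rank in the variety defined by $J$. Form

$$\widehat A=A\oplus Ke\oplus Ke'\oplus A'\oplus A'',$$

where $A'$ and $A''$ are copies of $A$. Keep the product of $A$, put $e\cdot a=a'$ and $a'\cdot e'=a''$ for $a\in A$, and set all other products equal to zero.

The values in $\widehat A$ of identities in $J$ lie in $A'\oplus A''$. This is an ideal annihilated by all left multiplications, so $\widehat A$ satisfies $\widehat J$.

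On the other hand, $(e,a,e')=a''$. Thus $(x,f,z)\in\widehat J$ forces $f$ to vanish on $A$, that is, $f\in J$. The converse holds by definition. ∎

### Associativity at a root of unity

Let $N=1$ and let $q\in K$ be a primitive $n$th root of unity, with $n\ge2$. Following Kapranov [K], consider the $q$-analogue of the bar differential:

$$\beta(a_0\otimes\cdots\otimes a_k)=\sum_{j=0}^{k-1}q^j\,a_0\otimes\cdots\otimes(a_j\cdot a_{j+1})\otimes\cdots\otimes a_k.$$

Put $r_k=\beta^k(x\otimes y_1\otimes\cdots\otimes y_{k-1}\otimes z)$. Then $r_k=\sum_{\sigma\in S_k}q^{\operatorname{inv}\sigma}t_\sigma$, where $t_\sigma$ is obtained by performing the $k$ multiplications in the order $\sigma$.

Splitting $\sigma$ into two permutations and a shuffle gives, up to renaming parameters,

$$\Delta_{y_i}r_n=\binom ni_q\,r_i\otimes r_{n-i}=0\qquad(0<i<n).$$

By the test in §3, $r_n$ is a bracket identity. So Theorem B applies to the variety $r_n=0$. For $n=2$ this is the associative variety. For $n\ge3$ it lies strictly between the associative and magmatic varieties, since the left comb has coefficient $1$ in $r_n$. By Theorem C, its primitive operad is not free.
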